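# The Second-Order Capacity of Multiway Relay Channels Over Finite Fields with Full Data Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ong, Johnson and Kellett found the capacity region of the finite field multiway relay channel and showed that feedback does not enlarge it. This paper determines how closely the region can be approached in $n$ channel uses at a fixed error probability. Under a mild regularity condition on the noise, the boundary splits into two parts. At points where no user saturates both the uplink and its own downlink, we find the exact $\sqrt n$ term. At all other points the Gaussian approximation fails: the loss is of exact order $\sqrt{n\log n}$ if the users may use their received signals, and of exact order $n^{2/3}(\log n)^{1/3}$ if they may not. Feedback thus changes the order of the second term. The converses apply to every relaying strategy. The coding scheme also gives the optimal source-channel rate for arbitrarily correlated sources.

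## I. Introduction

In the multiway relay channel (MWRC), $L\ge2$ users who cannot hear one another communicate through a full-duplex relay, and every user wants every message. Ong, Johnson and Kellett [1] solved the case in which all links are additive-noise channels over a finite field. Let $C_0$ be the capacity of the uplink, $C_i$ that of the downlink to user $i$, and $R_i^{\rm c}$ the total rate of the users other than $i$. Their capacity region is

$$R_i^{\rm c}\le\min(C_0,C_i),\qquad i=1,\dots,L.\tag{1}$$

Their codes are *restricted*, meaning that a user's transmissions do not depend on its received signals.

We sharpen (1) to second order. Call a point of the region *critical* if $R_i^{\rm c}=C_0=C_i$ for some $i$. For example, when all links are identical, every point at which a constraint in (1) is tight is critical. The table gives the number of nats lost, relative to (1), in $n$ channel uses at a fixed error probability. It holds under the regularity condition of Definition 2, and Theorems 5 and 6 give the precise statements.

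| Boundary point | All codes | Restricted codes |
|---|---|---|
| Not critical | exact $\sqrt n$ term | $O(\sqrt n)$ |
| Critical | $\Theta(\sqrt{n\log n})$ | $\Theta(n^{2/3}(\log n)^{1/3})$ |

### A. The Cost of Removing Noise at the Relay

The two critical orders have a simple explanation. Suppose that the relay decodes a packet every $\ell$ slots. The downlink then starts $\ell$ slots late, and at a critical point it cannot catch up. Each of the $n/\ell$ packets also needs a safety margin. The margin is about $\sqrt{\ell\log n}$ if the packet's duration is fixed in advance, and about $\log n$ if the relay tells the users when to stop. Optimizing $\ell$ gives the two orders.

The main work is to show that no code does better, including codes in which the relay decodes nothing. We prove that any code operating near a critical point lets most recent uplink inputs be estimated from the channel outputs. We then prove that such estimates are incompatible with a nearly uniform uplink output, which a near-optimal code must also have.

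### B. Other Related Work

Later work on this channel has been first order. It covers pairwise shared messages [2], deterministic uplinks [3] and correlated sources [4], [5]. Ong and Timo [5] found the optimal source-channel rate for a class of sources, and their bounds do not meet in general. Corollary 2 closes that gap. The strong converse for (1) is known, since Fong and Tan [6] proved it for all discrete memoryless networks with a tight cut-set bound.

The closest second-order work is also by Fong and Tan [7]. They tuned block-Markov coding for the Gaussian degraded relay channel and obtained bounds of different orders on the second term. We know of no earlier converse showing that a relay forces a loss of order larger than $\sqrt n$. Feedback is known to improve the *constant* in the $\sqrt n$ term for some point-to-point and broadcast channels [8], [9].

Several ingredients come from elsewhere:

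- The scheme combines functional-decode-forward [1], linear computation codes [10], stop-feedback codes [11], random tree codes [12] and decoding with side information [13].
- Theorem 1 is the standard information-spectrum converse [14], [15], applied to each cut.
- Near-uniformity of the output of a good code, as in Lemma 2, is studied in [16].
- The conflict between a relay signal being informative and being insensitive to noise underlies the first-order converses of [17]–[19].
- The last step of Theorem 3 adapts Lubell's random-chain proof of Sperner's theorem [20].

### C. Organization

Sec. II fixes the model. Sec. III proves the upper bounds, and Sec. IV gives the coding scheme. Sec. V combines them into the main theorem. Sec. VI treats the binary two-way relay channel, and Sec. VII concludes.

## II. Channel Model

Let $\mathcal F$ be a field with $q$ elements. Logarithms are natural. Node $0$ is the relay.

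**Definition 1.** In slot $t$ the channel outputs are

$$Y_0[t]=X[t]+N_0[t],\qquad Y_i[t]=X_0[t]+N_i[t]\quad(1\le i\le L),$$

where $X[t]=\sum_{i=1}^L h_{i,0}X_i[t]$ and all $h_{i,0}\ne0$. The noise symbols are independent of each other and of the messages, and $N_j[t]$ has law $p_j$.

The downlink gains of [1] have been divided out at the receivers. In a code of length $n$, $X_i[t]$ is a function of the message $W_i$ and of $Y_i^{t-1}$, and $X_0[t]$ is a function of $Y_0^{t-1}$. User $i$ estimates $W=(W_1,\dots,W_L)$ from $(W_i,Y_i^n)$. Let $P_n^*$ be the largest probability, over all codes, that every user is correct. Let $P_n^{\rm res}$ be the same quantity for restricted codes.

Write $\mathbf Y^t=(Y_0^t,\dots,Y_L^t)$. Every code has joint law

$$P(w,\mathbf y^t)=P(w)\prod_{s\le t}\Big[p_0(y_0[s]-x[s])\prod_{i=1}^Lp_i(y_i[s]-x_0[s])\Big].\tag{2}$$

Put $\imath_j(x)=\log(qp_j(x))\le\log q$. Let $C_j=\log q-H(N_j)$ and $V_j$ be the mean and variance of $\imath_j(N_j)$. We assume $C_j>0$ for all $j$. For a set $I$ of slots, put

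$$S_j(I)=\sum_{t\in I}\imath_j(N_j[t]),\qquad S_j=S_j(0,n].$$

The messages may have any joint law on finite sets, and we put $J_i=-\log P(W|W_i)$. If they are independent and uniform with sizes $M_1,\dots,M_L$, then $J_i$ equals the constant

$$K_i=\sum_{j\ne i}\log M_j=nR_i^{\rm c}.$$

**Definition 2.** User $i$ is *matched* if $C_i=C_0$. The channel is *regular* if each $p_j$ is strictly positive and is not invariant under any nonzero shift.

For prime $q$ the shift condition follows from $C_j>0$. Regular channels have all $V_j>0$. Constants depend only on the channel and on the parameters $\delta,\epsilon$ when these appear.

### A. Existing Results

We use the inequalities of Hoeffding, Bernstein, Kolmogorov and Berry–Esseen for i.i.d. bounded summands. We also use Ville's inequality: a nonnegative martingale of mean one ever reaches $z$ with probability at most $1/z$. Hoeffding's inequality and a union bound give the following.

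**Lemma 1.** There is a constant $A_0$ such that, with probability at least $1-1/n$, every $j$ and every interval $I\subseteq(0,n]$ satisfy

$$\big|S_j(I)-|I|C_j\big|\le A_0\sqrt{|I|\log n}.$$

We call such noise *typical*. For fixed $\zeta>0$, the right side is at most $\zeta|I|+O(\log n)$.

## III. Upper Bounds

### A. The Cut-Set Bound at Finite Length

**Theorem 1.** For every message law and every $\gamma>0$,

$$P_n^*\le\Pr\{J_i\le\min(S_0,S_i)+\gamma\text{ for all }i\}+2Le^{-\gamma}.$$

*Proof of Theorem 1.* Fix $i$ and $j\in\{0,i\}$. Let $\tilde P$ be the law obtained by running the same code with $N_j$ uniform. If $J_i>S_j+\gamma$, then (2) gives

$$P(w,\mathbf y^n)\le e^{-\gamma}P(w_i)\tilde P(\mathbf y^n|w).$$

Under $\tilde P$, the sequence $Y_i^n$ is independent of $W$. Each pair $(w_i,y_i^n)$ is decoded to only one $w$. Hence the right side, summed over the outcomes in which user $i$ is correct, is at most $e^{-\gamma}$. Add these $2L$ bounds. ∎

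### B. Good Codes Allow the Uplink Input to Be Tracked

For the rest of this section the messages are independent and uniform, user 1 is matched, $V_0>0$, and

$$K_1\ge nC_0-c\ell.\tag{3}$$

Here $c>0$ is a small constant and $\ell$ is an integer with $\sqrt{n\log n}\le\ell=o(n)$. Put $a=2c\ell$ and $B=\lfloor n/\ell\rfloor$. Divide time into *windows* $I_b=((b-1)\ell,b\ell]$ for $b\le B$, and a remainder $I_{B+1}$. Define

$$\begin{aligned}
u_s&=\log\big(qP(Y_0[s]\mid W_1,\mathbf Y^{s-1})\big),\\
v_s&=\log\big(qP(Y_1[s]\mid W_1,Y_1^{s-1})\big),\\
f_s&=\log\frac{p_1(N_1[s])}{P(Y_1[s]\mid W,Y_1^{s-1})}.
\end{aligned}$$

Write $u(I),v(I),f(I)$ for their sums over $I$. The first two measure how far the outputs are from uniform. The third measures how much the relay's signal depends on things other than the messages. By (2) and Bayes' rule,

$$\begin{aligned}
\log P(W|W_1,\mathbf Y^t)&=S_0(0,t]-K_1-u(0,t],\\
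\log P(W|W_1,Y_1^t)&=S_1(0,t]-K_1-f(0,t]-v(0,t].
\end{aligned}\tag{4}$$

Call a pair $(w,\mathbf y^t)$ of positive probability *ordinary* if

$$P(w|w_1,\mathbf y^t)\le e^aP(w|w_1,y_1^t)\quad\text{and}\quad f(0,t]\le a.$$

**Lemma 2.** Outside an event of probability $o(1)$, correct decoding by user 1 implies that

- $\sum_{b\le B}|u(I_b)|\le a$ and $f(0,n]\le a$;
- $(W,\mathbf Y^{b\ell})$ is ordinary for every $b\le B$.

*Proof of Lemma 2.* Let $\gamma=\sqrt n(\log n)^{1/4}=o(\ell)$. We discard three events of probability $o(1)$.

First, by Kolmogorov's inequality we may assume $|S_j(0,t]-tC_0|\le\gamma$ for all $t$ and $j=0,1$.

Second, successive conditioning gives $\mathbb Ee^{-u(I)}\le1$ for every interval $I$. So the negative part of $u(I)$ has mean at most $1$. The same holds for $v$ and $f$. Since $B+1\le\sqrt n$ for large $n$, Markov's inequality lets us assume that the negative parts of $u(I_1),\dots,u(I_{B+1})$ sum to at most $\gamma$, and likewise for $v$ and $f$.

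Third, a decision is both correct and of posterior probability below $e^{-\gamma}$ with probability at most $e^{-\gamma}$. So we may assume that both quantities in (4) are at least $-\gamma$ at $t=n$.

By (3) and (4), both $u(0,n]$ and $f(0,n]+v(0,n]$ are now at most $c\ell+2\gamma$. Hence

$$\sum_{b\le B+1}|u(I_b)|\le c\ell+4\gamma,\qquad\sum_{b\le B+1}\big(|f(I_b)|+|v(I_b)|\big)\le c\ell+6\gamma.$$

At $t=b\ell$, the first line of (4) therefore exceeds the second by at most $c\ell+9\gamma$. All these bounds are below $a$ for large $n$. ∎

For sequences $x,x'$, let $d(x,x')$ count the *mismatches*, which are the positions $s$ with $p_0(\cdot-x[s])\ne p_0(\cdot-x'[s])$.

**Lemma 3.** Fix $\eta>0$, and let $c$ be small enough in terms of $\eta$ and $p_0$. There are estimates $\hat x_b(W_1,\mathbf Y^{b\ell})$ of $X_{I_b}$ such that the events $\mathcal T_b=\{d(\hat x_b,X_{I_b})<\eta\ell\}$ satisfy

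$$\Pr\{(W,\mathbf Y^{b\ell})\text{ is ordinary and }\mathcal T_b\text{ fails}\}\le\sqrt2\,e^{-c\ell}.$$

*Proof of Lemma 3.* Choose $\beta_0\in(0,1)$ such that $\sum_y\sqrt{p_0(y-x)p_0(y-x')}\le\beta_0$ whenever the two shifts differ. Put $t=b\ell$. Let $W'$ be a conditionally independent copy of $W$ given $(W_1,\mathbf Y^t)$. For a triple $(w,w',\mathbf y^t)$, let $x,x'$ be the uplink input sequences that the encoders compute from $w,w'$ and the downlink outputs in $\mathbf y^t$.

We bound the probability $\varepsilon_0$ that both pairs are ordinary and $d(x,x')\ge\eta\ell$. By symmetry, at the cost of a factor $2$, we may assume

$$\prod_sp_0(y_0[s]-x[s])\le\prod_sp_0(y_0[s]-x'[s]).$$

Apply the bound on $f$ to $w$ and the bound on the posterior to $w'$. The probability $P(w,\mathbf y^t)P(w'|w_1,\mathbf y^t)$ of the triple is then at most

$$e^{2a}P(w,y_1^t)P(w'|w_1,y_1^t)\prod_{s\le t}\Big[\sqrt{p_0(y_0[s]-x[s])\,p_0(y_0[s]-x'[s])}\prod_{i\ge2}p_i(y_i[s]-x_0[s])\Big].$$

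Multiply by $\beta_0^{\eta\ell-d(x,x')}\ge1$, and then sum over all triples. With $(w,w',y_1^t)$ fixed, sum the remaining outputs in the order $s=t,t-1,\dots,1$. The symbols $x[s],x'[s],x_0[s]$ depend only on earlier outputs. So each bracket, divided by $\beta_0$ when $s$ is a mismatch, sums to at most $1$. This gives $\varepsilon_0\le2e^{2a}\beta_0^{\eta\ell}$.

Given $(w_1,\mathbf y^t)$, let $\pi$ be the posterior of $W$ restricted to ordinary messages, without normalization. Choose an ordinary $w'$ minimizing $\pi\{w:d(x,x')\ge\eta\ell\}$, and let $\hat x_b=x'_{I_b}$. If there is no ordinary message, choose $\hat x_b$ arbitrarily.

Let $e_*$ be the minimum. It is at most the total mass $|\pi|$, and $e_*|\pi|\le(\pi\otimes\pi)\{d\ge\eta\ell\}$. Thus $\mathbb Ee_*^2\le\varepsilon_0$, and the probability in the lemma is at most $\sqrt{\varepsilon_0}$. Take $c$ with $\beta_0^{\eta/2}\le e^{-3c}$. ∎

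Let $\mathcal G$ be the event that the conclusions of Lemma 2 and all the $\mathcal T_b$ hold. We have shown that

$$\Pr\{\text{user 1 is correct}\}\le P(\mathcal G)+o(1).\tag{5}$$

### C. Tracking Is Fragile

Let $\mathcal A$ be the support of $p_0$, let $q_0=|\mathcal A|$, and let $p_*$ be the least positive value of $p_0$. Since $V_0>0$, the gap $g=\log q_0-H(N_0)$ is positive.

To *$\theta$-resample* a vector $N\in\mathcal A^\ell$, put each position in a set $\mathcal S$ independently with probability $\theta$, and replace the entries in $\mathcal S$ by independent uniform elements of $\mathcal A$. Call the result $N'$.

If $N$ is i.i.d. $p_0$, then $N'$ is i.i.d. with a law $p'$ satisfying $p'\ge p_*$ on $\mathcal A$ and $\sum(p'-p_0)^2\le\theta^2$. So $\sum p'^2/p_0$ and $\sum p_0^2/p'$ are both at most $1+\theta^2/p_*$. For $Z$ independent of $(N,N')$ and any set $\mathcal E$, Cauchy–Schwarz gives

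$$\Pr\{(Z,N')\in\mathcal E\}^2\le\chi\Pr\{(Z,N)\in\mathcal E\},\qquad\chi=e^{\ell\theta^2/p_*},\tag{6}$$

and the same inequality with $N$ and $N'$ exchanged.

The next lemma says that an estimator which survives resampling makes the original output predictable.

**Lemma 4.** There are $\eta,\kappa>0$, depending only on $p_0$, with the following property. Let $N$ be i.i.d. $p_0$, let $N'$ be its $\theta$-resampling, and let $Z$ be a discrete variable independent of $(N,N',\mathcal S)$. Let $X\in\mathcal F^\ell$ and $O$ be functions of $Z$, and put $Y=X+N$ and $Y'=X+N'$. Take any estimator $\hat x(o,y)$, any probability mass function $\nu(o,y)$, and any set $\mathcal E$. Put

$$\mu(o,y)=\Pr\{(Z,Y)\in\mathcal E,\ O=o,\ Y=y\}.$$

Then

$$\Pr\big\{(Z,Y)\in\mathcal E,\ \ d(\hat x(O,Y'),X)<\eta\ell,\ \ \mu(O,Y)\le e^{\kappa\theta\ell}\nu(O,Y')\big\}\le3e^{-\kappa\theta\ell}.$$

*Proof of Lemma 4.* Let $\tilde p=e^{-g/4}p_0+(1-e^{-g/4})/q$, a probability mass function on $\mathcal F$. Let $D=\log\big(q/(1-e^{-g/4})\big)$ and

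$$\Gamma=\sum_{s\in\mathcal S}\log\big(q_0\,\tilde p(Y[s]-\hat x(O,Y')[s])\big).$$

Given $(Z,Y,\mathcal S)$, the vector $Y'$ agrees with $Y$ off $\mathcal S$ and takes each value with probability at most $q_0^{-|\mathcal S|}$. Therefore

$$\mathbb E\Big[\mathbf 1_{\mathcal E}(Z,Y)\,e^\Gamma\frac{\nu(O,Y')}{\mu(O,Y)}\Big]\le\mathbb E_{\mathcal S}\sum_{o,y'}\nu(o,y')\sum_{y:\ y=y'\text{ off }\mathcal S}\ \prod_{s\in\mathcal S}\tilde p(y[s]-\hat x(o,y')[s])=1.\tag{7}$$

Let $\mathcal M$ be the set of mismatches between $\hat x(O,Y')$ and $X$. Then

$$\Gamma\ge\sum_{s\in\mathcal S}\Big(\log\big(q_0p_0(N[s])\big)-\frac g4\Big)-D|\mathcal S\cap\mathcal M|.$$

The sum consists of $\ell$ independent bounded terms, each with mean $3g\theta/4$ and variance $O(\theta)$. By Bernstein's inequality it is at least $g\theta\ell/2$, except with probability $e^{-\kappa_1\theta\ell}$ for a constant $\kappa_1>0$.

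The pair $(Z,N')$ determines $\mathcal M$. Given this pair, the events $\{s\in\mathcal S\}$ are independent, each of probability at most $\theta/p_*$. So, when $|\mathcal M|<\eta\ell$, the conditional mean of $e^{|\mathcal S\cap\mathcal M|}$ is at most $e^{2\eta\theta\ell/p_*}$. With $\eta=gp_*/(16D)$, Markov's inequality gives $D|\mathcal S\cap\mathcal M|\le g\theta\ell/4$, except with probability $e^{-g\theta\ell/(8D)}$.

Put $\kappa=\min\{\kappa_1,g/(8D),g/8\}$. Outside the two exceptional events, $|\mathcal M|<\eta\ell$ implies $\Gamma\ge2\kappa\theta\ell$. On the event in the lemma, the variable in (7) is then at least $e^{\kappa\theta\ell}$. Markov's inequality completes the proof. ∎

From now on, Lemma 3 is used with this $\eta$.

### D. Restricted Codes

**Theorem 2.** Suppose that $V_0>0$ and user 1 is matched. There is $c>0$ such that $K_1\ge nC_0-cn^{2/3}(\log n)^{1/3}$ implies $P_n^{\rm res}\to0$.

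*Proof of Theorem 2.* Take $\ell=\lceil n^{2/3}(\log n)^{1/3}\rceil$ and $\theta^2=p_*\log n/(6\ell)$. Then $\chi=n^{1/6}$ and $B\theta\to\sqrt{p_*/6}$.

Fix a window $b$ and put $t=(b-1)\ell$. Apply Lemma 4 with

$$Z=(W,Y_0^t,N_1^n,\dots,N_L^n),\qquad O=(W_1,Y_0^t,N_1^n,\dots,N_L^n),\qquad Y=Y_{0,I_b}.$$

Let $\mathcal E$ be the whole space and let $\nu(o,y)=P(o)q^{-\ell}$. The code is restricted, so $X_{I_b}$ is a function of $W$, and $(W,Y_0^n)$ is independent of the downlink noise. Hence $\mu(O,Y)/\nu(O,Y')=e^{u(I_b)}$. The estimate $\hat x_b$ is a function of $(O,Y)$.

The event $\mathcal N_b=\mathcal T_1\cap\dots\cap\mathcal T_{b-1}$ is determined by $Z$. Split according to whether $\hat x_b$ succeeds on the resampled output. Lemma 4 bounds the first case and (6) the second:

$$\Pr\{\mathcal N_b,\ u(I_b)\le\kappa\theta\ell\}\le3e^{-\kappa\theta\ell}+\sqrt{\chi P(\mathcal N_b\setminus\mathcal T_b)}.$$

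The events $\mathcal N_b\setminus\mathcal T_b$ are disjoint. By Cauchy–Schwarz, the right sides sum over $b$ to at most $\sqrt{\chi B}+o(1)$.

On $\mathcal G$, every $\mathcal N_b$ holds, and at most $a/(\kappa\theta\ell)=2c/(\kappa\theta)$ windows have $u(I_b)>\kappa\theta\ell$. This number is at most $B/2$ if $c$ is small. So $P(\mathcal G)B/2\le\sqrt{\chi B}+o(1)$. Since $\chi/B\to0$, we get $P(\mathcal G)\to0$, and (5) applies. ∎

### E. Unrestricted Codes

With feedback, the users can react to the uplink noise. We show that they cannot learn enough about it to react precisely.

**Theorem 3.** Suppose that the channel is regular and user 1 is matched. There is $c>0$ such that $K_1\ge nC_0-c\sqrt{n\log n}$ implies $P_n^*\to0$.

*Proof of Theorem 3.* Take $\ell=\lceil\sqrt{n\log n}\rceil$ and $\lambda=\frac1{32}\log n$.

*Step 1: The relay's signal is almost predictable.* Let $\pi_s$ be the law of $X_0[s]$ given $(W,Y_1^{s-1})$, and let $\bar x_0[s]$ be a most likely value. Let $\xi(I)$ count the slots in $I$ with $X_0[s]\ne\bar x_0[s]$. We have

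$$\mathbb E[e^{-f_s/2}\mid W,\mathbf Y^{s-1}]=\sum_y\sqrt{p_1(y-X_0[s])\,(\pi_s*p_1)(y)}\le1.$$

The shifts of $p_1$ are distinct vectors of equal Euclidean length, so none is a mixture of the others. Equality therefore requires $\pi_s(X_0[s])=1$. If $X_0[s]\ne\bar x_0[s]$, then $\pi_s(X_0[s])\le1/2$. By compactness, the sum is then at most a constant $\beta_1\in(0,1)$. It follows that $\mathbb E\big[e^{-f(0,n]/2}\beta_1^{-\xi(0,n]}\big]\le1$. Thus, outside an event of probability $e^{-a/2}$, the event $\mathcal G$ implies

$$\xi(0,n]\le a/\log(1/\beta_1).\tag{8}$$

Put $D_1=\sum_{i\ge1}\log(\max p_i/\min p_i)$. Let $\mathcal E_b$ be the set of pairs $(w,\mathbf y^{b\ell})$ of positive probability for which

$$\mathcal T_b\text{ holds},\qquad u(I_b)\le\lambda,\qquad D_1\xi(I_b)\le\lambda.$$

Under $\mathcal G$ and (8), the number of windows for which $\mathcal E_b$ fails is $O(a/\lambda)=O(cB)$. This is at most $B/2$ if $c$ is small. By Markov's inequality and (5), it suffices to prove that $P(\mathcal E_b)\to0$ uniformly in $b$.

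*Step 2: Cutting the feedback.* Fix $b$, and write $I=I_b$, $\mathcal E=\mathcal E_b$ and $t=(b-1)\ell$. Let $Q$ be the law in which the code runs normally until time $t$, but in the window $I$ user $i$ receives $\bar x_0[s]+N_i[s]$. Put

$$Z=(W,\mathbf Y^t,Y_{1,I},\dots,Y_{L,I}),\qquad O=(W_1,\mathbf Y^t,Y_{1,I},\dots,Y_{L,I}),\qquad Y=Y_{0,I}.$$

Under $Q$, the variable $Z$ determines $X_I$ and is independent of $N_{0,I}$. Define

$$\Pi(o,y)=\prod_{s\in I}\prod_{i\ge1}p_i(y_i[s]-x_0[s]),$$

and define $\bar\Pi(z)$ in the same way with $\bar x_0$ in place of $x_0$. Then

$$\frac{P(z,y)}{Q(z,y)}=\frac{\Pi(o,y)}{\bar\Pi(z)}\in[e^{-\lambda},e^\lambda]\qquad\text{on }\mathcal E.\tag{9}$$

The function $\nu(o,y)=P(w_1,\mathbf y^t)q^{-\ell}\Pi(o,y)$ is a probability mass function, and $P(o,y)=e^{u(I)}\nu(o,y)$.

Apply Lemma 4 under $Q$. If both $(Z,Y)$ and $(Z,Y')$ lie in $\mathcal E$, then

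$$\mu(O,Y)\le e^\lambda P(O,Y)\le e^{2\lambda}\nu(O,Y)\le e^{4\lambda}\nu(O,Y').$$

The last step compares both $\Pi(O,Y)$ and $\Pi(O,Y')$ with $\bar\Pi(Z)$, using (9). Also, $(Z,Y')\in\mathcal E$ implies $d(\hat x_b(O,Y'),X_I)<\eta\ell$. For $\theta\ge\ell^{-3/4}$ and large $n$ we have $4\lambda\le\kappa\theta\ell$, so

$$Q\{(Z,Y)\in\mathcal E,\ (Z,Y')\in\mathcal E\}\le3e^{-\kappa\ell^{1/4}}.\tag{10}$$

*Step 3: A random chain.* Let $N^{(0)}=N_{0,I}$. For $1\le k<r=\lfloor\ell^{1/4}\rfloor$, let $N^{(k)}$ be an $\ell^{-3/4}$-resampling of $N^{(k-1)}$. For $k<k'$, the vector $N^{(k')}$ is a $\theta$-resampling of $N^{(k)}$ with $\ell^{-3/4}\le\theta\le\ell^{-1/2}$. So (6) applies between $N^{(0)}$ and each $N^{(k)}$, with $\chi_0=e^{1/p_*}$ in place of $\chi$.

Let $\mathcal H_k=\{(Z,X_I+N^{(k)})\in\mathcal E\}$. By (6) and (10),

$$Q(\mathcal H_k)\ge Q(\mathcal E)^2/\chi_0,\qquad Q(\mathcal H_k\cap\mathcal H_{k'})\le\big(3\chi_0e^{-\kappa\ell^{1/4}}\big)^{1/2}.$$

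For the second bound, the randomness used after step $k$ is included in the independent variable of (6). Bonferroni's inequality now gives $1\ge rQ(\mathcal E)^2/\chi_0-o(1)$. Hence $Q(\mathcal E)=O(n^{-1/16})$, and (9) gives $P(\mathcal E)=O(n^{-1/32})$. ∎

## IV. Functional-Decode-Forward with Packets of Varying Length

In this section the message law is arbitrary. We draw the following objects independently and uniformly, and reveal them to all nodes:

- a string $\phi_i(w_i)$ over $\mathcal F$ for each possible message of each user;
- a string $G_t$ over $\mathcal F$ and a *marker* $z_t\in\mathcal F^\Lambda$ for each slot $t$;
- a symbol $\psi_t(\tau)\in\mathcal F$ for each slot $t$ and each string $\tau$.

Some realization performs at least as well as the average, so the final code is deterministic. Put $\sigma=2\log n$. Choose $\Lambda=O(\log n)$ so that typical noise has $S_i(I)\ge\sigma$ for every $i$ and every interval $I$ of length $\Lambda$.

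The relay decodes the function

$$T(W)=\sum_i\phi_i(W_i).$$

For $w\ne w'$, the entries of $T(w)-T(w')$ are i.i.d. uniform. Time is divided into *phases* $(t_{b-1},t_b]$, with $t_0=0$. Phase $b$ carries the *packet* $T_b$, which consists of the next $m_b$ entries of $T(W)$. The size $m_b$ is a function of $t_{b-1}$. Put $k_b=(m_1+\dots+m_b)\log q$.

### A. On the Uplink

In slot $t$ of phase $b$, user $i$ takes the inner product of its own segment of $\phi_i(W_i)$ with the first $m_b$ entries of $G_t$. It sends the result multiplied by $h_{i,0}^{-1}$. Thus $X[t]=\langle G_t,T_b\rangle$.

The relay gives each $\tau\in\mathcal F^{m_b}$ the score $\sum_s\imath_0(Y_0[s]-\langle G_s,\tau\rangle)$, summed over the phase so far. At the first time $t\le n-\Lambda$ at which a score reaches $m_b\log q+\sigma$, it accepts that candidate as $\hat T_b$. The phase then ends at $t_b=t+\Lambda$. The last phase, numbered $B$, is the one with no acceptance, and $t_B=n$.

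### B. On the Downlink

After accepting at time $t$, the relay sends $z_t$ in the next $\Lambda$ slots. All other slots are *data slots*. In data slot $t$ of phase $b$, the relay sends $\psi_t(\hat T_1\cdots\hat T_{b-1})$.

User $i$ ends phase $b$ at the first time $t+\Lambda$, with $t>t_{b-1}$, for which

$$\sum_{s=1}^\Lambda\imath_i(Y_i[t+s]-z_t[s])\ge\sigma.$$

### C. Decoding of Other Users' Messages

At time $n$, user $i$ considers every $w'$ with $w_i'=W_i$. It computes the data symbols $x_0'[t]$ that the relay would send for $T(w')$, with the observed phases. It outputs a $w'$ maximizing

$$\log P(w'|W_i)+\sum_{\text{data slots }t}\imath_i(Y_i[t]-x_0'[t]).$$

### D. Probability of Error

Consider the *ideal run*, in which the relay scores only the true packet and all users are told when each phase ends. Its phases depend only on $N_0^n$. The actual run agrees with it unless one of the following happens in the ideal run.

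1. *A wrong packet reaches the threshold.* The exponential of its score is a martingale of mean one. By Ville's inequality and a union bound, this has probability at most $e^{-\sigma}$ per phase.
2. *An unsent marker passes a user's test.* Such a marker is independent of the outputs, so this has probability at most $e^{-\sigma}$ per user and slot.
3. *A sent marker fails a user's test.* This is impossible for typical noise.

The total probability of these events is $O(1/n)$.

Now condition on $W$ and all the noise, and let $\mathcal D_b$ be the set of data slots after $t_b$. For a wrong $w'$, let $b$ be the first index below $B$ at which its packet differs from the true one. Put $b=B$ if there is none.

The first $b-1$ packets agree with probability $e^{-k_{b-1}}$. The two sequences of data symbols then agree until $t_b$, and differ by i.i.d. uniform symbols on $\mathcal D_b$. By Markov's inequality, $w'$ ties or beats $W$ with conditional probability at most $e^{-S_i(\mathcal D_b)}P(w'|W_i)/P(W|W_i)$. Summing over $w'$ and $b$ bounds the error probability of user $i$ by

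$$\sum_{b\le B}\exp\big(J_i-k_{b-1}-S_i(\mathcal D_b)\big).$$

This is $O(1/n)$ whenever

$$J_i+\sigma\le\min_{b\le B}\big(k_{b-1}+S_i(\mathcal D_b)\big).\tag{11}$$

### E. Choice of Packet Sizes

**Theorem 4.** For every $\delta>0$ there is $A$ such that, for every message law, $P_n^*$ is at least $\Pr(\mathcal B)-A/n$ for each of the following events $\mathcal B$.

(a) $J_i\le n\min(C_0,C_i)-A\sqrt{n\log n}$ for all $i$.

(b) $J_i\le\min(S_0,S_i)-A\log^2n$ for all unmatched $i$, and $J_i\le n(C_0-\delta)$ for all matched $i$.

*Proof of Theorem 4.* We may assume that $n$ is large and the noise is typical. Since $\imath_0\le\log q$, each phase $b<B$ lasts at least $m_b$ slots. Also, every phase satisfies

$$S_0(t_{b-1},t_b]\le m_b\log q+\sigma+(\Lambda+1)\log q.\tag{12}$$

Sum (12) over the first $b$ phases, and note that markers occupy at most $B\Lambda$ slots. This gives

$$k_{b-1}+S_i(\mathcal D_b)\ge S_0(0,t_b]+S_i(t_b,n]-m_b\log q-O(B\log n).\tag{13}$$

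(a) Take $m_b=\lceil\sqrt{n\log n}\rceil$. Then $B\log n=O(\sqrt{n\log n})$. By Lemma 1, the right side of (13) is at least $n\min(C_0,C_i)-O(\sqrt{n\log n})$. Apply (11).

(b) Take $m_b=1+\lfloor\zeta\min(t_{b-1},n-t_{b-1})\rfloor$ with a small constant $\zeta>0$. Then $B=O(\log n)$. There are three cases.

If $C_i<C_0$, then

$$S_0(0,t_b]+S_i(t_b,n]\ge S_i+(C_0-C_i-2\zeta)t_b-O(\log n).$$

Since $m_b\le1+\zeta t_b$, the right side of (13) is at least $S_i-O(\log^2n)$.

If $C_i>C_0$, then

$$S_0(0,t_b]+S_i(t_b,n]\ge S_0+(C_i-C_0-2\zeta)(n-t_b)-O(\log n).$$

By (12), $(C_0-\zeta)(t_b-t_{b-1})\le\zeta(n-t_{b-1})\log q+O(\log n)$. For small $\zeta$ this gives $n-t_{b-1}\le2(n-t_b)+O(\log n)$, and so $m_b\le2\zeta(n-t_b)+O(\log n)$. The right side of (13) is therefore at least $S_0-O(\log^2n)$.

If $C_i=C_0$, the right side of (13) is at least $n(C_0-\zeta-\zeta\log q)-O(\log^2n)$.

In each case (11) follows for small $\zeta$ and large $A$. ∎

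**Theorem 5.** The following hold for every message law.

(a) There is $A$ such that

$$P_n^{\rm res}\ge\Pr\{J_i\le n\min(C_0,C_i)-An^{2/3}(\log n)^{1/3}\text{ for all }i\}-A/n.$$

(b) For $\delta>0$ and $\epsilon\in(0,1)$ there is $A$ such that $P_n^{\rm res}\ge\Pr(\mathcal B)-\epsilon$ for large $n$. Here $\mathcal B$ is the event that $J_i\le n\min(C_0,C_i)-A\sqrt n$ for all unmatched $i$, and $J_i\le n(C_0-\delta)$ for all matched $i$.

*Proof of Theorem 5.* Omit the markers, and fix the phase lengths $\ell_b$ and margins $\Delta_b$ in advance. Let

$$m_b=\max\big\{0,\lfloor(\ell_bC_0-\Delta_b-\sigma)/\log q\rfloor\big\}.$$

At time $t_b$ the relay accepts a candidate whose score reaches the threshold. Empty packets need no decoding. The true packet reaches the threshold if $S_0(t_{b-1},t_b]\ge\ell_bC_0-\Delta_b$. The bounds on wrong packets and wrong messages in Sec. IV-D are unchanged, with $\mathcal D_b=(t_b,n]$.

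If $S_i(t,n]\ge(n-t)C_i-\Delta$ for all $i$ and $t$, then

$$\begin{aligned}k_{b-1}+S_i(\mathcal D_b)\ge{}&n\min(C_0,C_i)+|C_0-C_i|\min(t_{b-1},n-t_{b-1})\\&-\ell_bC_i-\Delta-\sum_{b'}\Delta_{b'}-O(B\log n).\end{aligned}\tag{14}$$

(a) Use phases of length $\ell=\lceil n^{2/3}(\log n)^{1/3}\rceil$, the last possibly shorter. Take $\Delta_b=A_0\sqrt{\ell\log n}$ and $\Delta=A_0\sqrt{n\log n}$. These margins suffice for typical noise, and every subtracted term in (14) is $O(\ell)$. Apply (11).

(b) Take $\ell_b=1+\lfloor\zeta\min(t_{b-1},n-t_{b-1})\rfloor$ and $\Delta_b=A_1\sqrt{\ell_b\log(4n/(\epsilon\ell_b))}$. For large $A_1$, Hoeffding's inequality shows that margin $b$ fails with probability at most $\epsilon\ell_b/(4n)$. By Kolmogorov's inequality, some $\Delta=O(\sqrt n)$ fails with probability at most $\epsilon/4$.

Only $O(1)$ phases have length in any one dyadic range, and $\Delta_b=O((n\ell_b)^{1/4})$. Hence $B=O(\log n)$ and $\sum_b\Delta_b=O(\sqrt n)$. For small $\zeta$, the second term of (14) absorbs $\ell_bC_i$ up to $O(1)$ if user $i$ is unmatched. If user $i$ is matched, $\ell_bC_i\le\delta n/2$ for large $n$. Apply (11). ∎

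## V. The Second-Order Capacity of the MWRC over a Finite Field

Theorems 1 and 5(a) recover (1) without any regularity assumption. We now state the main result. Let $\Phi$ be the standard normal distribution function.

**Theorem 6.** Consider a regular MWRC with independent uniform messages.

1. Fix $\delta>0$. Uniformly over all message sizes such that $K_i\le n(C_0-\delta)$ for every matched user,

$$P_n^*=\Phi\!\left(\frac{nC_0-\max_iK_i}{\sqrt{nV_0}}\right)\prod_{i=1}^L\Phi\!\left(\frac{nC_i-K_i}{\sqrt{nV_i}}\right)+O\!\left(\frac{\log^2n}{\sqrt n}\right).$$

2. There are constants $0<c<A$ with the following properties. If some matched user has $K_i\ge nC_0-c\sqrt{n\log n}$, then $P_n^*\to0$. If every user has $K_i\le n\min(C_0,C_i)-A\sqrt{n\log n}$, then $P_n^*\to1$.

3. Statement 2 holds for $P_n^{\rm res}$ with $n^{2/3}(\log n)^{1/3}$ in place of $\sqrt{n\log n}$.

*Proof of Theorem 6.* Let

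$$F(x)=\Pr\{S_0\ge\max_iK_i+x\}\prod_i\Pr\{S_i\ge K_i+x\}.$$

The sums $S_0,\dots,S_L$ are independent. So Theorem 1 with $\gamma=\log n$ and Theorem 4(b) give

$$F(A\log^2n)-A/n\le P_n^*\le F(-\log n)+2L/n.$$

Statement 1 follows from the Berry–Esseen theorem, because $\Phi$ is Lipschitz. Statement 2 combines Theorems 3 and 4(a). Statement 3 combines Theorems 2 and 5(a). ∎

**Remark 1.** Statement 1 covers a neighborhood of every non-critical point, and it needs only $V_j>0$ for all $j$. Statement 3 needs only $V_0>0$.

### A. The Common-Rate Case

Fix $\epsilon\in(0,1)$. Let $K^*$ be the largest value of $(L-1)\log M$ for which a common message size $M$ has $P_n^*\ge1-\epsilon$. Define $K^{\rm res}$ in the same way for restricted codes. Put $C=\min_{0\le j\le L}C_j$.

**Corollary 1.** Let the channel be regular. If $C_0\ne\min_{i\ge1}C_i$, then

$$K^*=nC-z_\epsilon\sqrt n+O(\log^2n),\qquad|K^{\rm res}-nC|=O(\sqrt n),$$

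where $z_\epsilon$ solves $\prod_{j:\,C_j=C}\Phi(z_\epsilon/\sqrt{V_j})=1-\epsilon$. If $C_0=\min_{i\ge1}C_i$, then

$$K^*=nC-\Theta\big(\sqrt{n\log n}\big),\qquad K^{\rm res}=nC-\Theta\big(n^{2/3}(\log n)^{1/3}\big).$$

*Proof of Corollary 1.* Theorem 1 gives $K^{\rm res}\le K^*\le nC+O(\sqrt n)$. In the first case every matched user has $C_i>C$, so Statement 1 and Theorem 5(b) apply. The factors with $C_j>C$ are $1-O(1/n)$. The remaining product has a positive derivative at $z_\epsilon$, so it can be inverted. The second case follows from Statements 2 and 3. ∎

### B. Correlated Sources

**Corollary 2.** Let the messages consist of $m$ i.i.d. samples of any finite-alphabet source $(U_1,\dots,U_L)$, with user $i$ observing $U_i$. The infimum of the ratios $n/m$ that allow reliable exchange is

$$\max_i\frac{H(U_1,\dots,U_L\mid U_i)}{\min(C_0,C_i)},$$

with or without feedback.

*Proof of Corollary 2.* By the law of large numbers, $J_i/m\to H(U_1,\dots,U_L|U_i)$ and $S_j/n\to C_j$. Apply Theorem 1 with $\gamma=\log n$, and Theorem 5(a). ∎

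The converse half of Corollary 2 is Theorem 1 of [5]. The achievability in [5] compresses each source separately. Here the channel itself adds the users' hashes, so the relay obtains a single hash of the whole tuple.

## VI. A Case Study: The Binary Two-Way Relay Channel

Let $L=2$ and $q=2$, with crossover probabilities $\rho_0,\rho_1,\rho_2\in(0,\frac12)$. This channel is regular, with

$$C_j=\log2-H(\rho_j),\qquad V_j=\rho_j(1-\rho_j)\log^2\frac{1-\rho_j}{\rho_j}.$$

### A. Unequal Links

The numerical example of [1] has $(\rho_0,\rho_1,\rho_2)=(0.1,0.05,0.2)$. No user is matched, and the corner of the capacity region is $(R_1,R_2)=(C_2,C_0)$. If

$$\log M_1=nC_2-x\sqrt{nV_2},\qquad\log M_2=nC_0-y\sqrt{nV_0},$$

then Theorem 6 gives $P_n^*\to\Phi(x)\Phi(y)$. To this order, the relay's delay costs nothing.

### B. Identical Links

If $\rho_0=\rho_1=\rho_2$, then Theorem 1 alone would permit a loss of order $\sqrt n$. Theorem 6 shows that the true loss is larger. If either user comes within $c\sqrt{n\log n}$ nats of $nC_0$, the error probability tends to one.

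Setting $M_1=1$ in the restricted model gives a cascade of two identical binary symmetric channels with a causal relay between them. For every fixed error probability in $(0,1)$, the largest message that this cascade can carry has

$$nC_0-\Theta\big(n^{2/3}(\log n)^{1/3}\big)\ \text{nats}.$$

Block-Markov decode-forward with equal blocks, as used in Theorem 5(a), therefore has the optimal order of loss.

## VII. Conclusion

For regular finite field MWRCs we have found the exact second-order term at non-critical points, and its exact order at critical points, both with and without feedback. Feedback leaves the capacity region unchanged, but at critical points it reduces the loss from order $n^{2/3}(\log n)^{1/3}$ to order $\sqrt{n\log n}$.

We have not determined the leading constants at critical points, or the exact $\sqrt n$ constant for restricted codes at non-critical points. The converse with feedback also leaves open the case of irregular channels.

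## References

[1] L. Ong, S. J. Johnson, and C. M. Kellett, "The capacity region of multiway relay channels over finite fields with full data exchange," *IEEE Trans. Inf. Theory*, 2011. arXiv:1106.1969.

[2] L. Ong, S. J. Johnson, and C. M. Kellett, "Optimal coding functions for pairwise message sharing on finite-field multi-way relay channels," arXiv:1301.4730.

[3] L. Ong and S. J. Johnson, "The capacity region of restricted multi-way relay channels with deterministic uplinks," arXiv:1205.5602.

[4] L. Ong, G. Lechner, S. J. Johnson, and C. M. Kellett, "The three-user finite-field multi-way relay channel with correlated sources," arXiv:1201.1684.

[5] L. Ong and R. Timo, "A multiway relay channel with balanced sources," arXiv:1605.09493.

[6] S. L. Fong and V. Y. F. Tan, "Strong converse theorems for multimessage networks with tight cut-set bound," arXiv:1606.04678.

[7] S. L. Fong and V. Y. F. Tan, "Achievable rates for Gaussian degraded relay channels with non-vanishing error probabilities," arXiv:1604.01566.

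[8] A. B. Wagner, N. V. Shende, and Y. Altuğ, "A new method for employing feedback to improve coding performance," *IEEE Trans. Inf. Theory*, 2020.

[9] K. F. Trillingsgaard, W. Yang, G. Durisi, and P. Popovski, "Common-message broadcast channels with feedback in the nonasymptotic regime: Full feedback," arXiv:1706.07731.

[10] B. Nazer and M. Gastpar, "Computation over multiple-access channels," *IEEE Trans. Inf. Theory*, 2007.

[11] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Feedback in the non-asymptotic regime," *IEEE Trans. Inf. Theory*, 2011.

[12] G. D. Forney, Jr., "Convolutional codes II: Maximum-likelihood decoding," *Inf. Control*, 1974.

[13] E. Tuncel, "Slepian–Wolf coding over broadcast channels," *IEEE Trans. Inf. Theory*, 2006.

[14] S. Verdú and T. S. Han, "A general formula for channel capacity," *IEEE Trans. Inf. Theory*, 1994.

[15] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2010.

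[16] Y. Polyanskiy and S. Verdú, "Empirical distribution of good channel codes with nonvanishing error probability," *IEEE Trans. Inf. Theory*, 2014.

[17] Z. Zhang, "Partial converse for a relay channel," *IEEE Trans. Inf. Theory*, 1988.

[18] X. Wu, A. Özgür, and L.-L. Xie, "Improving on the cut-set bound via geometric analysis of typical sets," arXiv:1602.08540.

[19] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," arXiv:1811.11303.

[20] D. Lubell, "A short proof of Sperner's lemma," *J. Combin. Theory*, 1966.
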